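\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diss}{Diss}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Rdev}{\R^{3\times3}_{\rm dev}}
\newcommand{\Rskew}{\R^{3\times3}_{\rm skew}}
\newcommand{\el}{{\rm el}}
\newcommand{\pl}{{\rm pl}}
\newcommand{\bc}{{\rm bc}}
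\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\xb}{\bar{\mathbf{x}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}}

\title{Elastoplastic rods in the bending regime\\ without strain gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract.}
We prove that quasistatic evolutions of three-dimensional finite plasticity in a thin rod converge to those of a bending-torsion model with large rotations. Neukamm and Richter obtained this model after adding strain gradient terms to the energy. We show that no regularization is needed. We also drop the uniform bound on the plastic strain and the continuity assumptions on the energy densities, and we admit clamps at both ends as well as hardening laws that are invariant under plastic rotations. The remaining growth condition is optimal among power laws. The plastic strains converge strongly, and every energetic solution of the rod model has a plastic strain that arises as such a limit. The main tool is a Lipschitz truncation in the moving frame of the rod, at a level where it costs neither energy nor dissipation.

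\medskip
{\footnotesize\noindent
\textbf{Keywords:} finite plasticity $\cdot$ rate-independent system $\cdot$ evolutionary $\Gamma$-convergence $\cdot$ rod $\cdot$ bending $\cdot$ Lipschitz truncation.\\
\textbf{MSC-2020:} 74C15 (primary) $\cdot$ 49J45 $\cdot$ 74K10.\par}

\tableofcontents

\section{Introduction}

The rigidity estimate of Friesecke, James and M\"uller \cite{FJM02} made it possible to obtain bending theories as $\Gamma$-limits of nonlinear elasticity; for rods see \cite{MM03,Neu12,BNS20}. For plastic evolutions one works with evolutionary rate-independent systems (ERIS) and their $\Gamma$-convergence \cite{MRS08}. In this way Mielke and Stefanelli \cite{MS13} linearized finite plasticity, and Davoli \cite{Dav14} obtained plate models with small displacements. Neukamm and Richter \cite{NR24} reached a limit with large rotations, namely an elastoplastic bending-torsion model for rods. Their three-dimensional energy contains two strain gradient terms with $p$-growth, $p>3$, and with specially tuned weights. These terms leave no trace in the limit, but they force the strain to be uniformly small. The viscoelastic counterpart \cite{NR26} uses such terms too, and names derivations without them as an open problem.

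Here we derive the rod model of \cite{NR24} from the unregularized energy. Our proof relaxes the other hypotheses of \cite{NR24} as well.
\begin{itemize}
\item The plastic strain $P$ need not be confined to a compact subset of $\SL(3)$, as it is in \cite{MS13,Dav14,NR24}.
\item The energy densities need only be Borel functions with a quadratic expansion at the identity. The multiplicative continuity condition (WE4) of \cite{NR24} and the Lipschitz continuity of the hardening energy are not used.
\item The hardening energy may depend on $P^TP$ alone. Such laws were linearized in an isotropic setting in \cite{GS15}.
\item The rod may be clamped at both ends and loaded by couples.
\end{itemize}
For example, neo-Hookean elasticity with neo-Hookean kinematic hardening is covered, although its energy controls the deformation only in $W^{1,1}$.

\medskip
We now describe the setting. The rod $\omega\times hS$, with $\omega=(0,L)$ and $S\subset\R^2$, is rescaled to $\Omega:=\omega\times S$, so that the gradient becomes $\nabla_h:=(\partial_1\,|\,h^{-1}\bar\nabla)$. We write $\xb:=x_2e_2+x_3e_3$. The set of clamped ends is $\Sigma=\{0\}$ or $\Sigma=\{0,L\}$, with data $(v^\bc_s,R^\bc_s)\in\R^3\times\SO(3)$ for $s\in\Sigma$. A state $q=(y,P)$ consists of a deformation and a plastic strain:
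\[
\cQ^h:=\big\{(y,P)\in W^{1,1}(\Omega,\R^3)\times L^1(\Omega,\SL(3))\ \big|\ y(s,\cdot)=v^\bc_s+hR^\bc_s\xb\text{ for }s\in\Sigma\big\}.
\]
The stored energy, total energy and dissipation distance are
\begin{gather*}
\cW^h(q):=h^{-2}\int_\Omega W_\el(\nabla_hy\,P^{-1})+W_\pl(P),\qquad
\cE^h(t,q):=\cW^h(q)-\langle\ell(t),q\rangle,\\
\cD^h(P,\hat P):=h^{-1}\int_\Omega\sD(P,\hat P).
\end{gather*}
The load $\ell=(l,m)$ acts by $\langle\ell,q\rangle:=\int_\Omega l\cdot y+m:\nabla_hy$, and $\sD$ is the distance generated by a dissipation potential $\sR$. The precise assumptions are in Section~\ref{sec:model}.

The hardening energy is invariant under a group $\G$, which is either $\{I\}$, as in \cite{NR24}, or $\SO(3)$. Let $O_P\in\G$ be the element closest to $P$. We define the linearized plastic strain $z_P$ by $P=O_P(I+hz_P)$, that is,
\[
z_P=h^{-1}(P-I)\quad\text{if }\G=\{I\},\qquad z_P=h^{-1}\big(\sqrt{P^TP}-I\big)\quad\text{if }\G=\SO(3).
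\]
Let $\V$ be the space of trace-free matrices in the first case, and the space $\Rdev$ of symmetric trace-free matrices in the second. The limiting state space is
\begin{multline*}
\cQ^0:=\big\{(v,R,z)\in H^2(\omega,\R^3)\times H^1(\omega,\SO(3))\times L^2(\Omega,\V)\ \big|\\
v'=Re_1,\ (v,R)(s)=(v^\bc_s,R^\bc_s)\text{ for }s\in\Sigma\big\}.
\end{multline*}
With $K_R:=R^TR'$ and the quadratic forms $Q_\el,Q_\pl$ of the two densities, we set
\begin{gather}
\cW^0(v,R,z):=\min_{b\in L^2(\omega,\R^3),\ \varphi\in L^2(\omega,H^1(S,\R^3))}\ \int_\Omega Q_\el\big((K_R\xb+b\,|\,\bar\nabla\varphi)-z\big)+Q_\pl(z),\label{eq:W0}\\
\cE^0(t,q):=\cW^0(q)-\langle\ell(t),q\rangle,\qquad \cD^0(z,\hat z):=\int_\Omega\sR(\hat z-z),\notag
\end{gather}
where now $\langle\ell,q\rangle:=\int_\Omega l\cdot v+m:R$. This is the model of \cite{NR24}, see Section~\ref{sec:limit}. For $q^h=(y^h,P^h)\in\cQ^h$ and $q=(v,R,z)\in\cQ^0$ we write $q^h\to q$ if
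\begin{equation}\label{eq:conv}
y^h\to v\text{ in }W^{1,1},\quad \nabla_hy^h\to R\text{ in }L^1,\quad P^h\to I\text{ in measure},\quad z_{P^h}\wto z\text{ in }L^1 .
\end{equation}
If in addition $\cW^h(q^h)\to\cW^0(q)$, we call $(q^h)$ a \emph{recovery sequence} for $q$.

\begin{definition}[Solutions, cf.\ \cite{MT04} and {\cite[Sect.~4.4]{NR24}}]\label{def:sol}
We regard $\cD^h$ and $\cD^0$ also as functions of pairs of states, and denote the associated total variations by $\Diss^h$ and $\Diss^0$.
\begin{enumerate}[(a)]
\item Let $h\ge0$. A state $q$ is \emph{stable} at time $t$ if $\cE^h(t,q)<\infty$ and $\cE^h(t,q)\le\cE^h(t,\hat q)+\cD^h(q,\hat q)$ for all $\hat q\in\cQ^h$. A map $q:[0,T]\to\cQ^h$ is an \emph{energetic solution} if $s\mapsto\partial_s\cE^h(s,q(s))$ is integrable and, for every $t$, the state $q(t)$ is stable at time $t$ and
\[
\cE^h(t,q(t))+\Diss^h(q;[0,t])=\cE^h(0,q(0))+\int_0^t\partial_s\cE^h(s,q(s))\,ds .
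\]
\item Maps $q^h:[0,T]\to\cQ^h$, $h\to0$, with finite energies and integrable $\partial_s\cE^h(s,q^h(s))$ are \emph{approximate solutions} if there are $\kappa_h\to0$ with the following property. For every $t$ there are $t^h\in[0,T]$ with $|t^h-t|\le\kappa_h$ and
\begin{gather}
\cE^h(t^h,q^h(t))\le\cE^h(t^h,\hat q)+\cD^h(q^h(t),\hat q)+\kappa_h\quad\text{for all }\hat q\in\cQ^h,\label{eq:S}\\
\cE^h(t,q^h(t))+\Diss^h(q^h;[0,t])\le\cE^h(0,q^h(0))+\int_0^t\partial_s\cE^h(s,q^h(s))\,ds+\kappa_h.\label{eq:E}
\end{gather}
They are \emph{well prepared} if $(q^h(0))$ is a recovery sequence for some $q_0\in\cQ^0$.
\end{enumerate}
\end{definition}

Energetic solutions of the three-dimensional systems are approximate solutions with $\kappa_h=0$. Well-prepared data are also required in \cite{MS13} and \cite[Sect.~4.4]{NR24}. Our main result is the unregularized version of \cite[Thm.~1.3]{NR24}.

\begin{theorem}\label{thm:main}
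Let Assumption~\ref{ass} hold, and let $q^h=(y^h,P^h)$ be well-prepared approximate solutions. There are a subsequence and an energetic solution $q=(v,R,z)$ of $(\cQ^0,\cE^0,\cD^0)$ with $q(0)=q_0$ such that, for every $t\in[0,T]$,
\begin{gather*}
z_{P^h(t)}\to z(t)\quad\text{strongly in }L^1(\Omega),\\
\cE^h(t,q^h(t))\to\cE^0(t,q(t)),\qquad\Diss^h(q^h;[0,t])\to\Diss^0(q;[0,t]),
\end{gather*}
and $q^h(t)\to q(t)$ along a further, $t$-dependent subsequence.

If $W_\pl\ge c\dist^2(\cdot,\G)$, the plastic strains converge strongly in $L^2$. If $W_\el\ge c\dist^2(\cdot,\SO(3))$ and $\{W_\pl<\infty\}$ is bounded, the first two convergences in \eqref{eq:conv} hold in $H^1$ and $L^2$. (Proof in Section~\ref{sec:sol}.)
\end{theorem}

The extra conditions in the last paragraph hold in the setting of \cite{NR24}. As in that paper, we do not prove that exact three-dimensional solutions exist. The next result shows that approximate solutions do exist, and that no relation between time step and thickness is needed.

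\begin{theorem}\label{thm:discrete}
Let Assumption~\ref{ass} hold. Let $q_0\in\cQ^0$ be stable at time $0$ and let $(q_0^h)$ be a recovery sequence for $q_0$ (one always exists). Let $0=t^h_0<\dots<t^h_{N^h}=T$ be partitions with fineness tending to $0$, and let $0<\eps_h\to0$. For small $h$ there are $q^h_i\in\cQ^h$, $i=1,\dots,N^h$, with
\begin{equation}\label{eq:scheme}
\cE^h(t^h_i,q^h_i)+\cD^h(q^h_{i-1},q^h_i)\le\inf_{\hat q\in\cQ^h}\big(\cE^h(t^h_i,\hat q)+\cD^h(q^h_{i-1},\hat q)\big)+\eps_h(t^h_i-t^h_{i-1}).
\end{equation}
For every such choice, the right-continuous piecewise constant interpolants are well-prepared approximate solutions, so Theorem~\ref{thm:main} applies to them. (Proof in Section~\ref{sec:sol}.)
\end{theorem}

There is also a converse, in the spirit of the reverse approximation of \cite{MR09}. Together with Theorem~\ref{thm:main}, it determines exactly which plastic evolutions occur as limits.

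\begin{theorem}\label{thm:converse}
Let Assumption~\ref{ass} hold and let $q=(v,R,z)$ be an energetic solution of $(\cQ^0,\cE^0,\cD^0)$. Along a subsequence of any sequence $h\to0$, there are well-prepared approximate solutions with $q^h(0)\to q(0)$ and $z_{P^h(t)}\to z(t)$ in $L^1(\Omega)$ for all $t$. (Proof in Section~\ref{sec:sol}.)
\end{theorem}

All three theorems rest on the following properties of the functionals.

\begin{theorem}\label{thm:gamma}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[(a)]
\item (Compactness): Every $q=(y,P)\in\cQ^h$ satisfies
\begin{equation}\label{eq:coerc}
\|y\|_{W^{1,1}}+\|\nabla_hy\|_{L^1}\le C\big(1+h^2\cW^h(q)\big).
\end{equation}
If $\cW^h(q^h)$ is bounded and $P^h\to I$ in measure, then a subsequence of $(q^h)$ converges to some $q\in\cQ^0$.
\item (Lower bound): If $q^h\to q$ and $\hat q^h\to\hat q$, then
\[
\liminf_{h\to0}\cW^h(q^h)\ge\cW^0(q),\qquad\liminf_{h\to0}\cD^h(q^h,\hat q^h)\ge\cD^0(q,\hat q).
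\]
If $(q^h)$ is a recovery sequence, then $z_{P^h}\to z$ strongly in $L^1$, and also in $L^2$ if $W_\pl\ge c\dist^2(\cdot,\G)$.
\item (Mutual recovery sequence): Let $q^h\to q$ with $\cW^h(q^h)$ bounded, and let $\hat q\in\cQ^0$ satisfy $\cD^0(q,\hat q)<\infty$. Along a subsequence there are $\hat q^h\to\hat q$ with
\[
\limsup_{h\to0}\big(\cW^h(\hat q^h)+\cD^h(q^h,\hat q^h)-\cW^h(q^h)\big)\le\cW^0(\hat q)+\cD^0(q,\hat q)-\cW^0(q).
\]
\item (Recovery sequence): Every $q\in\cQ^0$ has a recovery sequence.
\end{enumerate}
(Proof in Sections~\ref{sec:comp}--\ref{sec:rec}.)
\end{theorem}

The difficulty lies in (c). On small sets, $\nabla_hy^h$ may be very large or almost singular, and there a small perturbation of $y^h$ can change the energy in an uncontrolled way. In \cite{NR24} the strain gradient terms rule out such sets. Our competitor is not a perturbation of $y^h$. We describe $y^h$ by three fields in a moving frame: the bending-torsion strain, the strain of the center line, and the warping of the cross-section. We truncate these fields at a level $\lambda_h\in[h^{-3/4},h^{-1/2}]^{\,\circ}$, by which we mean a level between $h^{-1/2}$ and $h^{-3/4}$, and we reset $P^h$ to $I$ on the exceptional set. A suitable level makes this set so small that neither the energy nor the dissipation increases by more than $o(1)$. For the truncated fields the energy is quadratic up to $o(1)$. We then add the desired increments and rebuild a deformation by integrating the frame equation.

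Several ingredients are borrowed. The decomposition of $y^h$ follows \cite{MM03,Neu12,NR24}. The exponential update of $P^h$, and the use of strongly convergent increments in a quadratic energy, come from \cite{MS13}. Lipschitz truncation goes back to \cite{AF84}, and the selection of a good level is as in \cite{DMS08}. For static homogenization of rods, Marohni\'c and Vel\v{c}i\'c \cite{MV14} already replace strains by better behaved ones and recover the frame from an ordinary differential equation.

\paragraph{Structure of the paper.}
Section~\ref{sec:model} lists the assumptions and Section~\ref{sec:limit} identifies the limit. Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:disc} gives an example and shows that two of the assumptions cannot be dropped. Three auxiliary lemmas are proved in the appendix.

\subsection{Notation}

The parameter $h$ runs through a sequence tending to $0$ and is always assumed small. Constants $c,C>0$ do not depend on $h$. We write $\bar\nabla=(\partial_2,\partial_3)$, and $(a\,|\,A)$ is the matrix with first column $a$ and remaining columns $A$. Functions on $\omega$ are also viewed as functions on $\Omega$. We put
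\[
\psi(t):=t^2\ \ (0\le t\le1),\qquad\psi(t):=2t-1\ \ (t\ge1),\qquad\psi_h(t):=h^{-2}\psi(ht).
\]
The function $\psi_h$ is convex and increasing, $t\mapsto\psi_h(\sqrt t)$ is concave, and
\begin{equation}\label{eq:psi}
t\min\{t,h^{-1}\}\le\psi_h(t)\le t^2,\qquad\psi_h(s+t)\le2\psi_h(s)+2\psi_h(t).
\end{equation}
We use without comment that weak and strong convergence in $L^2$ are preserved under multiplication by uniformly bounded matrix fields that tend to $I$ in measure.

\section{Model setting}\label{sec:model}

\paragraph{Reference domain and boundary data.}
The cross-section $S$ is a bounded, connected Lipschitz domain with $\int_S\xb=0$. If both ends are clamped, we require
\begin{equation}\label{eq:slack}
|v^\bc_L-v^\bc_0|<L .
\end{equation}

\paragraph{Loading.}
We take $\ell(t)=\ell(0)+\int_0^t\dot\ell$ with values in $L^3(\Omega,\R^3)\times L^\infty(\Omega,\R^{3\times3})$, where $\dot\ell$ is Bochner integrable and defined at every time. The component $m$ allows for end forces and couples. Since $W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$, the pairing $\langle\cdot,\cdot\rangle$ is continuous under \eqref{eq:conv}.

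\paragraph{Material law.}
The densities $W_\el:\R^{3\times3}\to[0,\infty]$ and $W_\pl:\SL(3)\to[0,\infty]$ are Borel functions. For all $F,G\in\R^{3\times3}$ and $P\in\SL(3)$ they satisfy:
\begin{enumerate}[(W1)]
\item (Invariance): $W_\el(RF)=W_\el(F)$ for $R\in\SO(3)$, and $W_\pl(OP)=W_\pl(P)$ for $O\in\G$.
\item (Non-degeneracy): $W_\el(F)\ge c\min\{\dist^2(F,\SO(3)),1\}$ and $W_\pl(P)\ge c\min\{\dist^2(P,\G),1\}$.
\item (Quadratic expansion): There are quadratic forms $Q_\el,Q_\pl$ such that $W_\el(I)=W_\pl(I)=0$ and, as $G\to0$ and $P\to I$,
\[
W_\el(I+G)=Q_\el(G)+o(|G|^2),\qquad W_\pl(P)=Q_\pl(P-I)+o(|P-I|^2).
\]
\item (Linear growth): $|FP|\le C\big(1+W_\el(F)+W_\pl(P)\big)$.
\end{enumerate}

\paragraph{Dissipation.}
The potential $\sR$ is convex and positively $1$-homogeneous. It satisfies $c|A|\le\sR(A)\le C|A|$ on $\Rdev$ and equals $\infty$ elsewhere. We set
\[
\sD(P,\hat P):=\inf\Big\{\int_0^1\sR(\dot\gamma\gamma^{-1})\ \Big|\ \gamma\in C^1([0,1],\SL(3)),\ \gamma(0)=P,\ \gamma(1)=\hat P\Big\}.
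\]
This function satisfies the triangle inequality and $\sD(P,\hat P)=\sD(I,\hat PP^{-1})$. Further properties are collected in Lemma~\ref{lem:D}.

\begin{assumption}\label{ass}
The domain, boundary data, loading and dissipation are as above, and (W1)--(W4) hold with $\G=\{I\}$ or $\G=\SO(3)$.
\end{assumption}

The data $W_\el$, $W_\pl$, $\sR$ and $l$ of \cite{NR24} satisfy this assumption with $\G=\Sigma$-independent choice $\G=\{I\}$. The constraint $\det\nabla_hy>0$ can be imposed by setting $W_\el(F)=\infty$ for $\det F\le0$.

\begin{lemma}\label{lem:pointwise}
For all $F\in\R^{3\times3}$ and $P\in\SL(3)$,
\[
\psi\big(\dist(FP,\SO(3))\big)+\psi\big(\dist(P,\G)\big)\le C\big(W_\el(F)+W_\pl(P)\big).
\]
\end{lemma}

\begin{proof}
If $W_\el(F)+W_\pl(P)$ is smaller than the constant in (W2), then $F$ is bounded. The claim then follows from (W2) and
\[
\dist(FP,\SO(3))\le\dist(F,\SO(3))+|F|\dist(P,\G).
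\]
Otherwise the left-hand side is at most $C(1+|FP|+|P|)$, and we apply (W4) to the pairs $(F,P)$ and $(I,P)$.
\end{proof}

\section{Identification of the limiting model}\label{sec:limit}

As usual, (W1)--(W3) give $Q_\el(G)=Q_\el(\sym G)\ge c|\sym G|^2$. For trace-free $A$ we have $Q_\pl(A)=\lim_{t\to0}t^{-2}W_\pl(e^{tA})\ge0$, and by (W2) this is at least $c|A|^2$ for $A\in\V$. Since $\tr(P-I)=O(|P-I|^2)$ on $\SL(3)$, we may replace $Q_\pl(G)$ by $Q_\pl(G-\frac13(\tr G)I)+(\tr G)^2$ without affecting (W3) or $\cW^0$. Hence we assume that $Q_\pl\ge0$ and that $Q_\pl$ is positive definite on $\V\oplus\R I$. This space contains all values of $z_P$.

We abbreviate
\[
\cJ(K,b,\varphi,z):=\int_\Omega Q_\el\big((K\xb+b\,|\,\bar\nabla\varphi)-z\big)+Q_\pl(z),
\]
so that $\cW^0(v,R,z)=\min_{b,\varphi}\cJ(K_R,b,\varphi,z)$. The components $b_2,b_3$ can be absorbed by adding $(b\cdot\xb)e_1$ to $\varphi$. For $b=ae_1$, Korn's inequality on $S$ shows that the minimum is attained. The elastic part of \eqref{eq:W0} is therefore the relaxation formula of \cite[Sect.~3]{NR24}, see also \cite{BNS20}. There it is rewritten as
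\[
\int_\omega Q^{\rm eff}_\el\big(K_R-K^{\rm eff}(z)\big)+\int_\Omega Q_\el(z^{\rm res}),
\]
a bending-torsion energy with spontaneous curvature plus a residual energy. We only use the form \eqref{eq:W0}. The constraint $\tr z=0$ in $\cQ^0$ is the linearization of $\det P=1$.

\section{Proofs}\label{sec:proofs}

\subsection{Compactness; Proof of Theorem \ref{thm:gamma} (a)}\label{sec:comp}

For $K\in L^2(\omega,\Rskew)$ let $R[K]$ be the solution of $R'=RK$ with $R(0)=R^\bc_0$. Given also $b:\omega\to\R^3$ and $u:\Omega\to\R^3$, we define, with $R=R[K]$,
\begin{equation}\label{eq:ansatz}
y[K,b,u](x):=v^\bc_0+\int_0^{x_1}R(e_1+hb)+hR(x_1)\big(\xb+u(x)\big).
\end{equation}
Differentiation gives
\begin{equation}\label{eq:strain}
\nabla_hy[K,b,u]=R\big(I+hG[K,b,u]\big),\qquad G[K,b,u]:=\big(K(\xb+u)+b\big)\otimes e_1+\nabla_hu .
\end{equation}
We measure the size of these fields, together with a plastic strain $P$, by
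\[
f[K,b,u,P]:=|K|+|b|+h^{-1}|u|+|\nabla_hu|+|z_P| .
\]

\begin{proposition}[Representation]\label{prop:rep}
Let $(y,P)\in\cQ^h$ with $\cW^h(y,P)\le M$. Then $y=y[K,b,u]$ for some $K\in L^\infty(\omega,\Rskew)$, $b\in L^1(\omega,\R^3)$ and $u\in W^{1,1}(\Omega,\R^3)$ such that $u=0$ on $\Sigma\times S$, $R[K](s)=R^\bc_s$ for $s\in\Sigma$, and
\[
\|K\|_{L^2}^2+\int_\Omega\psi_h\big(|G[K,b,u]|\big)+\int_\Omega\psi_h\big(f[K,b,u,P]\big)\le CM .
\]
\end{proposition}

\begin{proof}
\step{Step 1 -- The frame:}
Let $N=\lceil L/h\rceil$ and $s_j=jL/N$, so that $h/2\le s_{j+1}-s_j\le h$. If $s_j\in\Sigma$, extend $y$ beyond this end by $v^\bc_{s_j}+R^\bc_{s_j}((x_1-s_j)e_1+h\xb)$ and put $I_j=(s_j-h,s_j+h)$. Otherwise let $I_j\subset\omega$ be an interval of length $2h$ containing $(s_j-h,s_j+h)\cap\omega$. Set
\[
\eta_j:=\int_{I_j\times S}\psi\big(\dist(\nabla_hy,\SO(3))\big).
\]
The intervals have bounded overlap, so $\sum_j\eta_j\le Ch^2M$ by Lemma~\ref{lem:pointwise}. Lemma~\ref{lem:rigidity} on $(0,2)\times S$ and a scaling give $R_j\in\SO(3)$ with
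\[
\int_{I_j\times S}\psi(|\nabla_hy-R_j|)\le C\eta_j .
\]
If $s_j\in\Sigma$, then $\nabla_hy=R^\bc_{s_j}$ on half of $I_j\times S$, so we may take $R_j=R^\bc_{s_j}$. Comparing on $(s_j,s_{j+1})\times S$, and using that rotations are bounded, we find
\[
h|R_{j+1}-R_j|^2\le C(\eta_j+\eta_{j+1}).
\]
On $[s_j,s_{j+1}]$ let $R$ be a shortest geodesic in $\SO(3)$ from $R_j$ to $R_{j+1}$. There we have $|R-R_j|+h|R'|\le C|R_{j+1}-R_j|$. Hence $K:=K_R$ and $G:=h^{-1}(R^T\nabla_hy-I)$ satisfy
\[
\|K\|_{L^\infty}\le Ch^{-1},\qquad\|K\|_{L^2}^2+\int_\Omega\psi_h(|G|)\le CM .
\]

\step{Step 2 -- The remaining fields:}
Put $\bar y:=\fint_Sy$, $b:=\fint_SGe_1$ and $u:=h^{-1}R^T(y-\bar y)-\xb$. Then $\bar y'=R(e_1+hb)$ and $\bar y(0)=v^\bc_0$. Thus $y=y[K,b,u]$ and $G=G[K,b,u]$. Moreover $\fint_Su=0$, and $u=0$ on $\Sigma\times S$.

Jensen's inequality gives $\psi_h(|b|)\le\fint_S\psi_h(|G|)$. By \eqref{eq:strain}, the last two columns of $G$ equal $h^{-1}\bar\nabla u$. The Sobolev--Poincar\'e inequality in the plane therefore gives $\|u/h\|_{L^2(S)}\le C\|G\|_{L^1(S)}$. By the concavity of $\psi_h(\sqrt{\cdot})$ and the convexity of $\psi_h$,
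\[
\fint_S\psi_h(|u|/h)\le\psi_h\Big(\big(\textstyle\fint_S|u/h|^2\big)^{1/2}\Big)\le C\displaystyle\fint_S\psi_h(|G|).
\]
Next, $\partial_1u=Ge_1-b-K\xb-Ku$ and $|Ku|\le C|u|/h$. Finally, $h|z_P|=\dist(P,\G)$, so $\int_\Omega\psi_h(|z_P|)\le CM$ by Lemma~\ref{lem:pointwise}. The estimate now follows from \eqref{eq:psi}.
\end{proof}

We next single out the sequences on which the energy can be expanded everywhere.

\begin{definition}\label{def:tame}
A sequence $(K^h,b^h,u^h,P^h)$, with $K^h$ skew-symmetric and $P^h$ taking values in $\SL(3)$, is \emph{tame with limit} $(K,b,\varphi,z)$ if:
\begin{enumerate}[(i)]
\item $u^h$ is Lipschitz and vanishes on $\Sigma\times S$, and $P^h\to I$ in measure;
\item $f^h:=f[K^h,b^h,u^h,P^h]$ is bounded in $L^2$, and $h\|f^h\|_{L^\infty}\to0$;
\item $(K^h,b^h,u^h/h,z_{P^h})\wto(K,b,\varphi,z)$ in $L^2$.
\end{enumerate}
With $G^h:=G[K^h,b^h,u^h]$ and $O^h:=O_{P^h}$, its \emph{quadratic energy} is
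\[
\cJ^h:=\int_\Omega Q_\el\big(O^h(G^h-z_{P^h})(O^h)^T\big)+Q_\pl(z_{P^h}).
\]
\end{definition}

Consider a tame sequence. Then $u^h\to0$ uniformly, so $K^hu^h\to0$ and $\partial_1u^h\wto0$ in $L^2$. Also $u^h/h$ is bounded in $L^2(\omega,H^1(S))$. From $P^h=O^h(I+hz_{P^h})$ we see that $O^h\to I$ in measure, and that $|\tr z_{P^h}|\le Ch|z_{P^h}|^2$. Therefore $\varphi\in L^2(\omega,H^1(S,\R^3))$, $z\in L^2(\Omega,\V)$, and in $L^2$
\begin{equation}\label{eq:tameconv}
G^h\wto G^0:=(K\xb+b\,|\,\bar\nabla\varphi),\qquad O^h(G^h-z_{P^h})(O^h)^T\wto G^0-z .
\end{equation}

The following proposition is what replaces the strain gradient terms.

\begin{proposition}[Truncation]\label{prop:trunc}
Let $q^h=(y^h,P^h)\in\cQ^h$ have bounded energy $\cW^h(q^h)$, and let $P^h\to I$ in measure. Take $K^h,b^h,u^h$ from Proposition~\ref{prop:rep} and put $f^h=f[K^h,b^h,u^h,P^h]$. Along a subsequence there are sets $B^h\subset\Omega$ and a tame sequence $(K^h_*,b^h_*,u^h_*,P^h_*)$, with size function $f^h_*$, such that:
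\begin{enumerate}[(i)]
\item $(K^h_*,b^h_*,u^h_*,\nabla_hu^h_*,P^h_*)=(K^h,b^h,u^h,\nabla_hu^h,P^h)$ a.e.\ in $\Omega\setminus B^h$;
\item $h^{-1}|B^h|+\int_{B^h}f^h+\int_{B^h}(f^h_*)^2\to0$;
\item $\cD^h(P^h,P^h_*)\to0$.
\end{enumerate}
In particular, $K^h-K^h_*$, $b^h-b^h_*$ and $z_{P^h}-z_{P^h_*}$ tend to $0$ in $L^1$.
\end{proposition}

\begin{proof}
By Fubini's theorem, \eqref{eq:psi} and Proposition~\ref{prop:rep},
\[
\int_{h^{-1/2}}^{h^{-3/4}}\Big(\lambda\int_{\{f^h>\lambda\}}f^h\Big)\frac{d\lambda}{\lambda}\le\int_\Omega f^h\min\{f^h,h^{-1}\}\le C .
\]
The interval of integration has mass $\frac14|\log h|$ for the measure $d\lambda/\lambda$. So there is a level $\lambda=\lambda_h\in[h^{-1/2},h^{-3/4}]$ with
\begin{equation}\label{eq:level}
\lambda\int_{\{f^h>\lambda\}}f^h\le\frac{C}{|\log h|}.
\end{equation}
Let $u^h_*$ be the truncation of $u^h$ at level $\lambda$ from Lemma~\ref{lem:lip}. Put
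\[
B^h:=\{f^h>\lambda\}\cup\{u^h\ne u^h_*\},\qquad K^h_*:=1_{\{|K^h|\le\lambda\}}K^h,\qquad b^h_*:=1_{\{|b^h|\le\lambda\}}b^h .
\]
Let $P^h_*:=I$ on $B^h$ and $P^h_*:=P^h$ elsewhere. Then (i) holds, and $f^h_*\le C\lambda$ a.e. By Lemma~\ref{lem:lip} and \eqref{eq:level},
\[
\lambda^2|B^h|+\lambda\int_{B^h}f^h\le\frac{C}{|\log h|}.
\]
Since $\lambda\ge h^{-1/2}$, this proves (ii). Outside $B^h$ we have $(f^h_*)^2=(f^h)^2=\psi_h(f^h)$, because $f^h\le\lambda\le h^{-1}$ there. Hence $f^h_*$ is bounded in $L^2$. Also $h\|f^h_*\|_{L^\infty}\le Ch^{1/4}$, so a subsequence is tame.

Finally, Lemma~\ref{lem:D}(b) gives $\sD(P,I)\le C(1+h|z_P|)$. Therefore
\[
\cD^h(P^h,P^h_*)\le Ch^{-1}|B^h|+C\int_{B^h}f^h\to0 .\qedhere
\]
\end{proof}

\begin{remark}
The lower bound $\lambda_h\ge h^{-1/2}$ lets us avoid any estimate of the form $\sD(I,P)\le C|P-I|$. Such an estimate fails in skew directions: by Lemma~\ref{lem:D}(c), a rotation by a small angle $\theta$ has distance at least $c\sqrt\theta$ from $I$.
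\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gamma} (a)]
Estimate \eqref{eq:coerc} follows from (W4), the boundary condition at $x_1=0$, and Poincar\'e's inequality.

Let $\cW^h(q^h)$ be bounded and let $P^h\to I$ in measure. The frames $R^h=R[K^h]$ of Proposition~\ref{prop:rep} are bounded in $H^1$. Along a subsequence they converge uniformly and weakly in $H^1$ to some $R$, which satisfies the boundary conditions, and $K^h\wto K_R$ in $L^2$. The strains $G[K^h,b^h,u^h]$ are bounded in $L^1$, so $\nabla_hy^h\to R$ in $L^1$ by \eqref{eq:strain}. Poincar\'e's inequality gives $y^h\to v:=v^\bc_0+\int_0^{x_1}Re_1$ in $W^{1,1}$. The traces converge too, so $v(s)=v^\bc_s$ for $s\in\Sigma$.

By Proposition~\ref{prop:trunc}, along a further subsequence, $z_{P^h}\wto z$ in $L^1$ with $z\in L^2(\Omega,\V)$. Thus $q^h\to(v,R,z)\in\cQ^0$. We note for later use that the tame sequence of that proposition has a limit of the form $(K_R,b,\varphi,z)$.
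\end{proof}

\subsection{Lower bound; Proof of Theorem \ref{thm:gamma} (b)}

\begin{lemma}[Expansion]\label{lem:exp}
Let $G^h,\zeta^h$ be bounded in $L^2(\Omega,\R^{3\times3})$ with $h\|G^h\|_{L^\infty}+h\|\zeta^h\|_{L^\infty}\to0$. Let $R^h$ and $O^h$ be measurable with values in $\SO(3)$ and $\G$, and assume $P^h:=O^h(I+h\zeta^h)\in\SL(3)$ a.e. Then, in $L^1(\Omega)$,
\begin{gather*}
h^{-2}W_\el\big(R^h(I+hG^h)(P^h)^{-1}\big)-Q_\el\big(O^h(G^h-\zeta^h)(O^h)^T\big)\to0,\\
h^{-2}W_\pl(P^h)-Q_\pl(\zeta^h)\to0 .
\end{gather*}
\end{lemma}

\begin{proof}
We drop the index $h$. By (W1), $W_\pl(P)=W_\pl(I+h\zeta)$ and
\[
W_\el\big(R(I+hG)P^{-1}\big)=W_\el\big(I+hO(G-\zeta)(I+h\zeta)^{-1}O^T\big).
\]
The factor $(I+h\zeta)^{-1}$ tends to $I$ uniformly. By (W3), both differences are therefore bounded by $\eps_h(|G|+|\zeta|)^2$ with constants $\eps_h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma} (b)]
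\step{Step 1 -- Energy:}
Pass to a subsequence along which $\cW^h(q^h)$ tends to its lower limit, which we may assume finite. Apply Proposition~\ref{prop:trunc}, and let $\cJ^h_*$ be the quadratic energy of the tame sequence. We use Lemma~\ref{lem:exp} with $G[K^h_*,b^h_*,u^h_*]$ and $P^h_*$. Outside $B^h$ these are the strain and the plastic strain of $q^h$. On $B^h$ the integrand of $\cJ^h_*$ is at most $C(f^h_*)^2$, whose integral tends to $0$. Hence
\begin{equation}\label{eq:split}
\cW^h(q^h)=\cJ^h_*+h^{-2}\int_{B^h}\Big(W_\el\big(\nabla_hy^h(P^h)^{-1}\big)+W_\pl(P^h)\Big)+o(1).
\end{equation}
By \eqref{eq:tameconv} and weak lower semicontinuity,
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\cJ^h_*\ge\cJ(K_R,b,\varphi,z)\ge\cW^0(q).
\end{equation}

Now let $(q^h)$ be a recovery sequence. The two terms of $\cJ^h_*$ are separately lower semicontinuous. So \eqref{eq:split} forces $\int Q_\pl(z_{P^h_*})\to\int Q_\pl(z)$ and $h^{-2}\int_{B^h}W_\pl(P^h)\to0$. The first limit gives $z_{P^h_*}\to z$ in $L^2$, and thus $z_{P^h}\to z$ in $L^1$. If $W_\pl\ge c\dist^2(\cdot,\G)$, the second gives $\int_{B^h}|z_{P^h}|^2\to0$, and thus convergence in $L^2$. The argument applies to every subsequence, so the whole sequence converges.

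\step{Step 2 -- Dissipation:}
We may assume that $\cD^h(P^h,\hat P^h)$ has a finite limit. Then $d^h:=\sD(P^h,\hat P^h)+h^2$ satisfies $\int_\Omega d^h\le Ch$. Choose $\eps_h\to0$ such that $U^h:=\{d^h+|P^h-I|\le\eps_h\}$ satisfies $|\Omega\setminus U^h|\to0$. At each point of $U^h$, Lemma~\ref{lem:D}(c) gives $A\in\Rdev$ with
\[
\sR(A)\le d^h,\qquad|\hat P^h-P^h-A|\le C\eps_hd^h .
\]
Near $I$, the map $F\mapsto O_F^TF$ is $F\mapsto F$ or $F\mapsto\sqrt{F^TF}$. It is smooth, and its derivative at $I$ fixes symmetric matrices. Hence $w^h:=z_{\hat P^h}-z_{P^h}$ satisfies $|hw^h-A|\le C\eps_hd^h$ on $U^h$.

Let $\Pi$ be the orthogonal projection onto $\Rdev$, and set $\sR_k(w):=\sR(\Pi w)+k|w-\Pi w|$. These functions are convex, positively homogeneous and Lipschitz, and they increase to $\sR$ as $k\to\infty$. We obtain
\[
\int_\Omega\sR_k(1_{U^h}w^h)\le(1+C_k\eps_h)\big(\cD^h(P^h,\hat P^h)+h|\Omega|\big).
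\]
The sequence $w^h$ converges weakly in $L^1$ and so is equi-integrable. Therefore $1_{U^h}w^h\wto\hat z-z$ in $L^1$. Letting $h\to0$ and then $k\to\infty$ proves the claim.
\end{proof}

\subsection{Mutual recovery sequence; Proof of Theorem \ref{thm:gamma} (c) and (d)}\label{sec:rec}

If $K^h\wto K$ in $L^2$, then $R[K^h]\to R[K]$ uniformly. Indeed, the frames are bounded in $H^1$, and each cluster point solves the equation defining $R[K]$.

Truncation moves the end $x_1=L$, so a second clamp has to be restored. The next lemma does this, and it is the only place where \eqref{eq:slack} is used. Corrections of this kind for framed curves are studied in \cite{Hor21}.

\begin{lemma}\label{lem:end}
Let $\Sigma=\{0,L\}$ and $(v,R,z)\in\cQ^0$. Let $K^h\wto K_R$ in $L^2(\omega,\Rskew)$ and let $b^h$ be bounded in $L^2(\omega,\R^3)$. There are $k^h\to0$ in $L^\infty(\omega,\Rskew)$ such that, for small $h$, the frame $R^h:=R[K^h+k^h]$ satisfies
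\[
v^\bc_0+\int_0^LR^h(e_1+hb^h)=v^\bc_L,\qquad R^h(L)=R^\bc_L .
\]
\end{lemma}

\begin{proof}
For $\theta\in L^\infty(\omega,\R^3)$ put $k_\theta:=R^T[\theta]_\times R$, where $[\theta]_\times a=\theta\times a$. Let $\dot R$ be the derivative of $R[K_R+\eps k_\theta]$ at $\eps=0$. Then $(\dot RR^T)'=[\theta]_\times$. The resulting variations of the end point and of the end frame are
\[
\dot v(L)=\int_0^L\theta(s)\times\big(v(L)-v(s)\big)\,ds,\qquad\dot R(L)R(L)^T=\Big[\int_0^L\theta\Big]_\times .
\]
These variations fill $\R^3\times\Rskew$. Otherwise there is $(\mu,\nu)\ne0$ with $\mu+(v(L)-v(s))\times\nu=0$ for all $s$. Then $\nu\neq0$, and the continuous unit field $v'$ is parallel to $\nu$. So $v'$ is constant, contradicting \eqref{eq:slack}.

Choose $\theta_1,\dots,\theta_6$ with linearly independent variations, and put $k(\xi):=\sum_i\xi_ik_{\theta_i}$ for $\xi\in\R^6$. The smooth map
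\[
\Phi(\xi):=\Big(v^\bc_0+\int_0^LR[K_R+k(\xi)]e_1,\ R[K_R+k(\xi)](L)\Big)\in\R^3\times\SO(3)
\]
is a local diffeomorphism at $0$, with $\Phi(0)=(v^\bc_L,R^\bc_L)$. Define $\Phi^h$ in the same way, with $K^h$ and $e_1+hb^h$ in place of $K_R$ and $e_1$. The maps $\Phi^h$ are continuous, and $\Phi^h(\xi^h)\to\Phi(\xi)$ whenever $\xi^h\to\xi$. So they converge locally uniformly to $\Phi$.

On a small closed ball around $0$, the maps $\xi\mapsto\xi-\Phi^{-1}(\Phi^h(\xi))$ are therefore defined for small $h$ and tend to $0$ uniformly. Brouwer's theorem gives fixed points $\xi^h\to0$. They satisfy $\Phi^h(\xi^h)=\Phi(0)$, and we take $k^h:=k(\xi^h)$.
\end{proof}

\begin{proposition}\label{prop:rec}
Let $(K^h,b^h,u^h,P^h)$ be tame with limit $(K,b,\varphi,z)$ and quadratic energy $\cJ^h$. For every $\hat q=(\hat v,\hat R,\hat z)\in\cQ^0$ there are $\hat q^h=(\hat y^h,\hat P^h)\in\cQ^h$ with $\hat q^h\to\hat q$ and
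\[
\cW^h(\hat q^h)-\cJ^h\to\cW^0(\hat q)-\cJ(K,b,\varphi,z),\qquad\cD^h(P^h,\hat P^h)\le\cD^0(z,\hat z).
\]
\end{proposition}

\begin{proof}
\step{Step 1 -- Construction:}
Let $(\hat b,\hat\varphi)$ attain the minimum in \eqref{eq:W0} for $\hat q$. Let $\tilde K^h$, $\tilde b^h$ and $\tilde z^h$ be the fields $K_{\hat R}-K$, $\hat b-b$ and $\hat z-z$, each set to zero where its modulus exceeds $h^{-1/2}$. By density there are $\tilde\varphi^h\in C^\infty(\overline\Omega,\R^3)$ that vanish near both ends and satisfy
\[
\tilde\varphi^h\to\hat\varphi-\varphi\ \text{ in }L^2(\omega,H^1(S)),\qquad\|\tilde\varphi^h\|_{W^{1,\infty}}\le h^{-1/2}.
\]
Define
\begin{gather*}
\hat K^h:=K^h+\tilde K^h+k^h,\qquad\hat b^h:=b^h+\tilde b^h,\qquad\hat u^h:=u^h+h\tilde\varphi^h,\\
\hat y^h:=y[\hat K^h,\hat b^h,\hat u^h],\qquad\hat P^h:=\exp(h\tilde z^h)P^h .
\end{gather*}
Here $k^h:=0$ if $\Sigma=\{0\}$. Otherwise $k^h$ is given by Lemma~\ref{lem:end}, applied to $K^h+\tilde K^h\wto K_{\hat R}$ and $\hat b^h$. Since $\hat u^h=0$ on $\Sigma\times S$ and $\tr\tilde z^h=0$, we have $\hat q^h\in\cQ^h$. Lemma~\ref{lem:D}(a) gives $\sD(P^h,\hat P^h)\le h\sR(\hat z-z)$, which is the bound on the dissipation.

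\step{Step 2 -- Convergence:}
Let $G^h,O^h,G^0$ be as in \eqref{eq:tameconv}. Put $\hat G^h:=G[\hat K^h,\hat b^h,\hat u^h]$ and $\hat G^0:=(K_{\hat R}\xb+\hat b\,|\,\bar\nabla\hat\varphi)$. The terms $K^hu^h$, $\hat K^h\hat u^h$ and $h\partial_1\tilde\varphi^h$ tend to $0$ in $L^2$. So \eqref{eq:strain} gives
\begin{equation}\label{eq:incG}
\hat G^h-G^h\to\hat G^0-G^0\ \text{ strongly in }L^2,\qquad h\|\hat G^h\|_{L^\infty}\to0 .
\end{equation}
Write $\hat P^h=O^h(I+h\zeta^h)$, so that $I+h\zeta^h=\exp\big(h(O^h)^T\tilde z^hO^h\big)(I+hz_{P^h})$. Then
\[
\big|\zeta^h-z_{P^h}-(O^h)^T\tilde z^hO^h\big|\le Ch\big(|\tilde z^h|+|z_{P^h}|\big)|\tilde z^h|,
\]
and hence
\begin{equation}\label{eq:incz}
\zeta^h-z_{P^h}\to\hat z-z\ \text{ strongly in }L^2,\qquad h\|\zeta^h\|_{L^\infty}\to0 .
\end{equation}
If $\G=\{I\}$, then $z_{\hat P^h}=\zeta^h$. If $\G=\SO(3)$, then $z_{\hat P^h}=\sym\zeta^h+O(h|\zeta^h|^2)$. In both cases $z_{\hat P^h}\wto\hat z$ in $L^2$, and $\hat P^h\to I$ in measure. Moreover, $\nabla_h\hat y^h=R[\hat K^h](I+h\hat G^h)\to\hat R$ uniformly. Thus $\hat q^h\to\hat q$.

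\step{Step 3 -- Energy:}
By Lemma~\ref{lem:exp},
\[
\cW^h(\hat q^h)=\int_\Omega Q_\el\big(O^h(\hat G^h-\zeta^h)(O^h)^T\big)+Q_\pl(\zeta^h)+o(1).
\]
Let $Q$ be a quadratic form, and suppose that $X^h\wto X$ and $\hat X^h-X^h\to\hat X-X$ in $L^2$. Then
\[
\int_\Omega Q(\hat X^h)-Q(X^h)\to\int_\Omega Q(\hat X)-Q(X),
\]
because the integrand is bilinear in $\hat X^h-X^h$ and $\hat X^h+X^h$. By \eqref{eq:tameconv}, \eqref{eq:incG} and \eqref{eq:incz}, this applies to both terms of $\cW^h(\hat q^h)-\cJ^h$. The limit is $\cJ(K_{\hat R},\hat b,\hat\varphi,\hat z)-\cJ(K,b,\varphi,z)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma} (c) and (d)]
For (d), apply Proposition~\ref{prop:rec} to the tame sequence $(0,0,0,I)$.

For (c), apply it to the tame sequence of Proposition~\ref{prop:trunc}, whose limit is $(K_R,b,\varphi,z)$. By \eqref{eq:split}, $\cW^h(q^h)\ge\cJ^h_*-o(1)$. By the triangle inequality,
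\[
\cD^h(P^h,\hat P^h)\le\cD^h(P^h,P^h_*)+\cD^h(P^h_*,\hat P^h)\le o(1)+\cD^0(z,\hat z).
\]
The upper limit in (c) is thus at most $\cW^0(\hat q)+\cD^0(q,\hat q)-\cJ(K_R,b,\varphi,z)$. It remains to use $\cJ(K_R,b,\varphi,z)\ge\cW^0(q)$.
\end{proof}

\subsection{Convergence of solutions; Proof of Theorems \ref{thm:main}, \ref{thm:discrete} and \ref{thm:converse}}\label{sec:sol}

We follow the scheme of \cite{FM06,MRS08}. Since our spaces are not reflexive, we give the details. By \eqref{eq:coerc}, for small $h$ and all $q\in\cQ^h$ of finite energy,
\begin{equation}\label{eq:control}
\cE^h(t,q)\ge\tfrac12\cW^h(q)-C,\qquad|\partial_t\cE^h(t,q)|\le C\|\dot\ell(t)\|\big(1+\cW^h(q)\big).
\end{equation}
Limit states satisfy $|\langle\xi,q\rangle|\le C\|\xi\|$ for every load $\xi$. Lemma~\ref{lem:D}(c) also shows:
\begin{equation}\label{eq:measure}
\text{if $P^h\to I$ in measure and $\cD^h(P^h,\hat P^h)\le C$, then $\hat P^h\to I$ in measure.}
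\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1 -- Energy bound:}
Put $p^h(t):=\partial_t\cE^h(t,q^h(t))$, $\delta^h(t):=\Diss^h(q^h;[0,t])$ and $g^h(t):=1+\int_0^t|p^h|$. By \eqref{eq:E} and \eqref{eq:control},
\[
\cW^h(q^h(t))+\delta^h(t)\le Cg^h(t),\qquad(g^h)'\le C\|\dot\ell\|\,g^h .
\]
Gronwall's lemma gives $\cW^h(q^h(t))+\delta^h(t)\le C$ and $|p^h(t)|\le C\|\dot\ell(t)\|$ for all $t$. By \eqref{eq:measure}, $P^h(t)\to I$ in measure. So Theorem~\ref{thm:gamma}(a) applies to every subsequence of $(q^h(t))$.

\step{Step 2 -- Selection of the limit:}
By Helly's theorem we may assume $\delta^h\to\delta$ pointwise. Let $J\subset[0,T]$ be a countable dense set containing $0$ and all discontinuities of $\delta$. By a diagonal argument we may assume $z_{P^h(s)}\wto z(s)$ in $L^1$ for all $s\in J$.

Let $t\notin J$ and let $z^*$ be a weak cluster point of $z_{P^h(t)}$. For $s\in J$ with $s<t$, Theorem~\ref{thm:gamma}(b) gives
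\[
c\|z^*-z(s)\|_{L^1}\le\cD^0(z(s),z^*)\le\delta(t)-\delta(s).
\]
Letting $s\uparrow t$ shows that $z^*$ is unique. Hence $z_{P^h(t)}\wto z(t)$ for every $t$. Moreover $\cD^0(z(s),z(t))\le\delta(t)-\delta(s)$ for all $s<t$, so $\Diss^0(z;[0,t])\le\delta(t)$.

Let $p(t):=\limsup_hp^h(t)$, which is integrable. For each $t$ choose a further subsequence along which $p^h(t)\to p(t)$ and $q^h(t)$ converges. Call the limit $q(t)=(v(t),R(t),z(t))$. Then $q(0)=q_0$ and $p(t)=\partial_t\cE^0(t,q(t))$.

\step{Step 3 -- Stability:}
Let $q^*$ be any cluster point of $(q^h(t))$, and let $\hat q\in\cQ^0$ satisfy $\cD^0(q^*,\hat q)<\infty$. Insert the sequence $\hat q^h$ of Theorem~\ref{thm:gamma}(c) into \eqref{eq:S}. The loading terms converge, and we obtain
\[
\cE^0(t,q^*)\le\cE^0(t,\hat q)+\cD^0(q^*,\hat q).
\]
So every cluster point is stable. All of them have the plastic strain $z(t)$. Comparing them with each other shows that all have the energy $\cE^0(t,q(t))$. Theorem~\ref{thm:gamma}(b) now gives
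\begin{equation}\label{eq:liminfE}
\cE^0(t,q(t))\le\liminf_{h\to0}\cE^h(t,q^h(t)).
\end{equation}

\step{Step 4 -- Energy balance:}
Put $e(t):=\cE^0(t,q(t))+\Diss^0(q;[0,t])$. For $s<t$, testing the stability of $q(s)$ with $q(t)$ gives
\[
e(t)-e(s)\ge-\langle\ell(t)-\ell(s),q(t)\rangle .
\]
Thus $e(t)+C\int_0^t\|\dot\ell\|$ is nondecreasing. It follows that $e$ is differentiable a.e.\ and that $e(t)-e(0)\ge\int_0^te'$. Dividing the last display by $t-s$ and letting $s\uparrow t$ gives $e'(t)\ge p(t)$ for a.e.\ $t$. Together with \eqref{eq:liminfE}, \eqref{eq:E}, the well-preparedness and Fatou's lemma, this yields
\[
e(t)\le\liminf_{h\to0}\cE^h(t,q^h(t))+\delta(t)\le\limsup_{h\to0}\cE^h(t,q^h(t))+\delta(t)\le e(0)+\int_0^tp\le e(t).
\]
So $q$ is an energetic solution, and the energies and dissipations converge.

\step{Step 5 -- Strong convergence:}
By Steps 3 and 4, every convergent subsequence of $(q^h(t))$ is a recovery sequence for its limit. Theorem~\ref{thm:gamma}(b) gives the asserted strong convergence of $z_{P^h(t)}$.

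Finally, let $W_\el\ge c\dist^2(\cdot,\SO(3))$ and let $\{W_\pl<\infty\}$ be bounded. Since
\[
\dist(FP,\SO(3))\le|P|\dist(F,\SO(3))+\dist(P,\G),
\]
we get $\dist(\nabla_hy^h(t),\SO(3))\to0$ in $L^2$. So $|\nabla_hy^h(t)|^2$ is equi-integrable. The theorem of Vitali and the inequality of Poincar\'e give convergence in $L^2$ and $H^1$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $q\in\cQ^0$ is stable at time $t$ and $(q^h)$ is a recovery sequence for $q$, then
\[
\cE^h(t,q^h)-\inf_{\hat q\in\cQ^h}\big(\cE^h(t,\hat q)+\cD^h(q^h,\hat q)\big)\to0 .
\]
\end{lemma}

\begin{proof}
The expression is nonnegative. Let $\hat q^h$ attain the infimum up to $h$. By \eqref{eq:control}, $\cW^h(\hat q^h)$ and $\cD^h(q^h,\hat q^h)$ are bounded. By \eqref{eq:measure} and Theorem~\ref{thm:gamma}(a), every subsequence has a further one with $\hat q^h\to\hat q$. Along it, Theorem~\ref{thm:gamma}(b) bounds the upper limit of the expression by $\cE^0(t,q)-\cE^0(t,\hat q)-\cD^0(q,\hat q)\le0$.
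\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
A recovery sequence exists by Theorem~\ref{thm:gamma}(d). The infimum in \eqref{eq:scheme} is finite by \eqref{eq:control}, so the scheme can be solved. Let $t\in[t^h_i,t^h_{i+1})$, or $t=T$ and $i=N^h$. Then \eqref{eq:S} holds with $t^h=t^h_i$. For $i\ge1$ this follows from \eqref{eq:scheme} and the triangle inequality, and for $i=0$ from Lemma~\ref{lem:stable}. Testing \eqref{eq:scheme} with $q^h_{i-1}$ gives
\[
\cE^h(t^h_i,q^h_i)+\cD^h(q^h_{i-1},q^h_i)\le\cE^h(t^h_{i-1},q^h_{i-1})+\int_{t^h_{i-1}}^{t^h_i}\partial_s\cE^h(s,q^h_{i-1})\,ds+\eps_h(t^h_i-t^h_{i-1}).
\]
Summation gives \eqref{eq:E} with error $\eps_hT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\step{Step 1 -- Partitions:}
For a partition of $[0,T]$, let $\underline s$ be its largest point not exceeding $s$. Enumerate the discontinuities of $t\mapsto\Diss^0(q;[0,t])$. For each $n$ we claim that there is a partition of fineness at most $1/n$ which contains the first $n$ of them and satisfies
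\begin{equation}\label{eq:riemann}
\int_0^T\big|\langle\dot\ell(s),q(s)\rangle-\langle\dot\ell(s),q(\underline s)\rangle\big|\,ds\le\frac1n .
\end{equation}
We use the classical averaging argument for Riemann sums, cf.\ \cite{DFT05}. With $p(s):=\partial_s\cE^0(s,q(s))$, the integrand is at most
\[
|p(s)-p(\underline s)|+C\|\dot\ell(s)-\dot\ell(\underline s)\| .
\]
For the grids $\theta+\tau\mathbb Z$, average the integral of this bound on $(\tau,T)$ over $\theta\in(0,\tau)$. The average tends to $0$ with $\tau$, because translations are continuous in $L^1$. So some $\theta$ makes the integral small. Now add $0$, $T$ and the $n$ prescribed points to the grid. The interval $(0,\tau)$ and the cells that have changed have total length at most $(n+1)\tau$. On them the integrand in \eqref{eq:riemann} is at most $C\|\dot\ell\|$. Taking $\tau$ small proves the claim.

\step{Step 2 -- Approximation:}
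Fix a recovery sequence $(q^h_0)$ for $q(0)$. Fix $n$, and let $t_i$ be the points of the $n$-th partition. Apply Theorem~\ref{thm:gamma}(c) successively, and combine it with (b). Along a subsequence we obtain recovery sequences $q^h_i$ for $q(t_i)$ with
\[
\cD^h(q^h_{i-1},q^h_i)\to\cD^0(q(t_{i-1}),q(t_i)),\qquad z_{P^h_i}\to z(t_i)\ \text{ in }L^1 .
\]
Let $q^h$ be their right-continuous piecewise constant interpolant. By Lemma~\ref{lem:stable}, it satisfies \eqref{eq:S} with $t^h=\underline t$ and an error that vanishes as $h\to0$. By the energy balance for $q$ and \eqref{eq:riemann}, it satisfies \eqref{eq:E} with error $1/n+o(1)$, uniformly in $t$.

Choose $h=h_n$, decreasing in $n$, so small that both errors and all norms $\|z_{P^h_i}-z(t_i)\|_{L^1}$ are at most $2/n$. This defines well-prepared approximate solutions. For every $t$,
\[
\|z_{P^{h_n}(t)}-z(t)\|_{L^1}\le\frac2n+C\Diss^0(q;[\underline t,t]).
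\]
The last term tends to $0$ if $t$ is a continuity point of the dissipation. For all other $t$ it vanishes when $n$ is large.
\end{proof}

\section{Discussion of the assumptions}\label{sec:disc}

\paragraph{A standard material.}
For $\mu,k,\sigma_0>0$ and $\nu\ge0$ let
\begin{gather*}
W_\el(F)=\tfrac\mu2(|F|^2-3)-\mu\log\det F+\tfrac\nu2(\log\det F)^2\quad(=\infty\text{ if }\det F\le0),\\
W_\pl(P)=\tfrac k2(|P|^2-3),\qquad\sR(A)=\sigma_0|A|\ \text{ on }\Rdev .
\end{gather*}
Applying $\log s\le s-1$ to the singular values gives
\[
W_\el\ge\tfrac\mu2\dist^2(\cdot,\SO(3)),\qquad W_\pl\ge\tfrac k2\dist^2(\cdot,\SO(3)).
\]
Hence (W1)--(W4) hold with $\G=\SO(3)$ and $Q_\pl(A)=k|\sym A|^2$ for trace-free $A$. This hardening energy is finite on all of $\SL(3)$ and vanishes on $\SO(3)$. Either property excludes it from \cite{MS13,NR24}.

\paragraph{The growth condition is optimal.}
Let $p_1,p_2>0$ and $\sigma:=1/p_1+1/p_2$. If $W_\el\ge c|\cdot|^{p_1}-C$, $W_\pl\ge c|\cdot|^{p_2}-C$ and $\sigma\le1$, then (W4) follows from Young's inequality.

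Suppose instead that $W_\el\le C|\cdot|^{p_1}$ and $W_\pl\le C|\cdot|^{p_2}$ on $\SL(3)$, with $\sigma>1$. Take $\Sigma=\{0\}$, $(v^\bc_0,R^\bc_0)=(0,I)$ and the constant load $l=e_2$, $m=0$. For $d>0$ and small $\eps$ consider the shear band
\[
y=x_1e_1+h\xb+d\min\{x_1/\eps,1\}\,e_2 .
\]
Let $\nabla_hy=OU$ be the polar decomposition, and put $P:=U^{1/(\sigma p_2)}$. Then $\nabla_hy\,P^{-1}=OU^{1/(\sigma p_1)}$. We have $U=I$ for $x_1>\eps$, and $|U|\le Cd/\eps$ for $x_1<\eps$. With Lemma~\ref{lem:D}(b) we obtain, for fixed $h$ and $d$,
\[
\cW^h(y,P)+\cD^h(I,P)\le Ch^{-2}\eps(d/\eps)^{1/\sigma}+Ch^{-1}\eps\log(d/\eps)\to0\qquad(\eps\to0).
\]
The work of the load tends to $d|\Omega|$, and $d$ is arbitrary. So the incremental problem \eqref{eq:scheme} starting from $P=I$ is unbounded below for every $h$.

\paragraph{The rod must not be taut.}
If $|v^\bc_L-v^\bc_0|>L$, then $\cQ^0$ is empty. In the case of equality, Theorem~\ref{thm:gamma}(d) can fail. Take $v^\bc_0=0$, $v^\bc_L=Le_1$ and $R^\bc_0=R^\bc_L=I$, and let $q=(x_1e_1,I,z)$ with $z=\operatorname{diag}(-2,1,1)$. The choice $b=-2e_1$, $\varphi=\xb$ shows that $\cW^0(q)=\int_\Omega Q_\pl(z)$.

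Let $q^h\to q$ with bounded energy. By \eqref{eq:ansatz} and Proposition~\ref{prop:trunc}, along a subsequence,
\[
L\le\int_\omega|e_1+hb^h|\le L+h\int_\omega b^h_*\cdot e_1+\frac{h^2}2\|b^h_*\|_{L^2}^2+o(h).
\]
So the weak limit $b$ of $b^h_*$ satisfies $\int_\omega b\cdot e_1\ge0$. The $(1,1)$ entry of $(b\,|\,\bar\nabla\varphi)-z$ therefore has mean at least $2$. By \eqref{eq:split} and \eqref{eq:lower}, $\liminf\cW^h(q^h)\ge\cW^0(q)+c$. Thus $q$ has no recovery sequence.

\paragraph{What is not proved.}
The existence of exact energetic solutions in three dimensions remains open. We do not treat moving clamps, global injectivity of the deformation, or the viscoelastic problem of \cite{NR26}.

\appendix
\section{Appendix}

\subsection{Rigidity with linear growth}

We use two results on a bounded connected Lipschitz domain $U\subset\R^3$.
\begin{itemize}
\item \cite[Thm.~3.1]{FJM02}: For $y\in H^1(U,\R^3)$ there is $R\in\SO(3)$ with $\|\nabla y-R\|_{L^2}\le C\|\dist(\nabla y,\SO(3))\|_{L^2}$.
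\item \cite[Prop.~A.1]{FJM02}: For $y\in W^{1,1}(U,\R^3)$ and $\lambda>0$ there is a Lipschitz map $\tilde y$ with $|\nabla\tilde y|\le C\lambda$ and $|\{y\ne\tilde y\}|\le C\lambda^{-1}\int_{\{|\nabla y|>\lambda\}}|\nabla y|$.
\end{itemize}
They combine as follows. The same argument is used for growth exponents above one in \cite{ADD12}.

\begin{lemma}\label{lem:rigidity}
For $y\in W^{1,1}(U,\R^3)$ there is $R\in\SO(3)$ with
\[
\int_U\psi(|\nabla y-R|)\le C(U)\int_U\psi\big(\dist(\nabla y,\SO(3))\big).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the integral on the right. Truncate at level $\lambda=4$, and put $B=\{y\ne\tilde y\}$. Where $|\nabla y|>4$ we have $|\nabla y|\le2\psi(\dist(\nabla y,\SO(3)))$. Hence $|B|+\|\nabla y-\nabla\tilde y\|_{L^1}\le C\eta$. Since $\nabla\tilde y$ is bounded and equals $\nabla y$ a.e.\ outside $B$, we get $\int_U\dist^2(\nabla\tilde y,\SO(3))\le C\eta$. Take the rotation $R$ given by the rigidity estimate for $\tilde y$, and use
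\[
\psi(|\nabla y-R|)\le2|\nabla\tilde y-R|^2+4|\nabla y-\nabla\tilde y| .\qedhere
\]
\end{proof}

\subsection{Lipschitz truncation in a thin rod}

\begin{lemma}\label{lem:lip}
Let $h\le L/2$ and $\lambda>0$. Let $u\in W^{1,1}(\Omega,\R^3)$ vanish on $\Sigma\times S$, and let $f\ge h^{-1}|u|+|\nabla_hu|$. There is a Lipschitz map $u_*$, vanishing on $\Sigma\times S$, such that
\[
h^{-1}|u_*|+|\nabla_hu_*|\le C\lambda,\qquad|\{u\ne u_*\}|\le\frac C\lambda\int_{\{f>\lambda\}}f .
\]
The constant depends only on $S$.
\end{lemma}

\begin{proof}
Put $\Lambda=L/h\ge2$, $Z=(0,\Lambda)\times S$ and $w(X)=h^{-1}u(hX_1,\bar X)$. Then $g:=|w|+|\nabla w|$ corresponds to $h^{-1}|u|+|\nabla_hu|$. Extend $w$ to $(-\Lambda,2\Lambda)\times S$ by odd reflection at clamped ends and by even reflection at a free end.

Next extend $w$ in $\bar X$ to all of $\R^2$, using local bi-Lipschitz reflections across $\partial S$ and a partition of unity. For the extension, $F:=|w|+|\nabla w|$ is bounded pointwise by a finite sum of terms $C1_{U_k}(\bar X)g(X_1,T_k\bar X)$, where each $T_k$ is a bi-Lipschitz map of $U_k$ into $S$. Splitting $g$ at level $\lambda$, we get
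\[
F\le C_0\lambda+F_1,\qquad\|F_1\|_{L^1}\le C\int_{Z\cap\{g>\lambda\}}g .
\]

Let $MF(X):=\sup_{0<\rho\le1}\fint_{B_\rho(X)}F$. Let $A$ be the set of Lebesgue points of $w$ in $(-1,\Lambda+1)\times S$ at which $MF\le(C_0+1)\lambda$. The weak type estimate for the maximal function gives $|Z\setminus A|\le C\lambda^{-1}\|F_1\|_{L^1}$. On $A$ we have $|w|\le C\lambda$. For Lebesgue points with $|X-X'|\le1$, Poincar\'e's inequality on dyadic balls gives the standard bound
\[
|w(X)-w(X')|\le C|X-X'|\big(MF(X)+MF(X')\big).
\]
So $w$ is $C\lambda$-Lipschitz on $A$.

Let $X\in A\cap Z$ have distance $d<1$ from a clamped end. Its mirror image $X^*$ also lies in $A$, and $w(X^*)=-w(X)$. Hence $|w(X)|\le C\lambda d$. Therefore the function equal to $w$ on $A\cap Z$ and to $0$ on the clamped ends is $C\lambda$-Lipschitz. Extend its components to $\R^3$ with the same Lipschitz constant, cut them off at $\pm C\lambda$, and scale back.
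\end{proof}

\subsection{The dissipation distance}

\begin{lemma}\label{lem:D}
Let $P,\hat P\in\SL(3)$.
\begin{enumerate}[(a)]
\item $\sD(P,e^AP)\le\sR(A)$ for every trace-free $A$.
\item $\sD$ is continuous, and $\sD(I,P)+\sD(P,I)\le C(1+\log|P|)$.
\item If $\sD(P,\hat P)<d\le1$, there is $A\in\Rdev$ with $\sR(A)\le d$ and $|\hat PP^{-1}-I-A|\le Cd^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the path $e^{tA}P$.

For (b), let $A_1=e_1\otimes e_1-e_2\otimes e_2$ and $A_2=e_1\otimes e_2+e_2\otimes e_1$. Consider the polar decomposition
\[
e^{sA_1}e^{sA_2}=O(s)e^{A_3(s)},\qquad A_3(s)\in\Rdev .
\]
Both $O$ and $A_3$ are continuous, with $O(0)=I$ and $A_3(0)=0$. For $s>0$ the product is not symmetric, so $O(s)\ne I$. Rotations by the same angle are conjugate in $\SO(3)$, and conjugation preserves $\Rdev$ and the norm. Hence every rotation close to $I$ is a product of three exponentials of small elements of $\Rdev$.

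By (a), $\sD(I,O)\to0$ as $O\to I$ in $\SO(3)$. Taking powers shows that $\sD(I,\cdot)$ is bounded on $\SO(3)$. For the polar decomposition $P=Oe^A$ we have
\[
\sD(I,P)\le\sR(A)+\sD(I,O),\qquad|A|\le C\log|P| .
\]
Together with $\sD(P,I)=\sD(I,P^{-1})$ and $|P^{-1}|\le C|P|^2$, this proves the bound. It also shows that $\sD(I,P)\to0$ as $P\to I$. Continuity then follows from right invariance and the triangle inequality.

For (c), take a path $\gamma$ from $I$ to $\hat PP^{-1}$ such that $\xi:=\dot\gamma\gamma^{-1}$ satisfies $\int_0^1\sR(\xi)\le d$. Then $\int_0^1|\xi|\le Cd$, and Gronwall's lemma gives $|\gamma-I|\le Cd$. Put $A:=\int_0^1\xi$. Jensen's inequality gives $\sR(A)\le d$, and
\[
|\gamma(1)-I-A|=\Big|\int_0^1\xi(\gamma-I)\Big|\le Cd^2 .\qedhere
\]
\end{proof}

\end{document}
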